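# Quartic Lifshitz tail in the vibrational density of states of a disordered solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-frequency tail of the vibrational density of states in elasticity theory with a Gaussian, locally fluctuating shear modulus and a Debye cutoff. We prove that above the Debye frequency the tail equals the exponential of minus the instanton action, up to power-law factors. The action grows as $\omega^4$ in every dimension $d$, which replaces an earlier prediction of $\omega^{4-d}$. We also obtain the exact exponent for moduli with Weibull tails, including mechanically stable solids. Among these, a simple exponential decay in $\omega$ occurs for exactly one value of the shape parameter.

## I. Introduction

Disorder adds tails to the density of states (DOS) outside the bands of a perfect solid. Lifshitz traced them to rare regions that bind a state [1]. For electrons in a Gaussian potential, the most probable such region solves a nonlinear instanton equation [2,3]. The leading asymptotics of the logarithm of the integrated DOS is known rigorously [4]. The closest precedent for the present work concerns a single Landau level. There, arguments of Broderix, Heldt and Leschke give a Gaussian tail whose width solves a quartic maximization problem [5].

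For phonons the disorder multiplies the strain. Fluctuating elastic moduli are a standard model of the boson peak [6], and rigorous Lifshitz tails are known at band edges of operators with bounded random coefficients [7]. The high-frequency tail for a Gaussian shear modulus was studied by Tomaras and Schirmacher [8]. From a saddle-point approximation and a Debye cutoff they obtained a DOS proportional to $\exp(-a\omega^{4-d})$. They related the case $d=3$ to an exponential decay observed in glasses [9].

Here we treat this model without approximation and find a different law. Let $N(\omega)$ be the number of modes per volume above $\omega$, and let $\gamma$ be the strength of the disorder. In every dimension,

$$
\ln N(\omega)=-\frac{(\omega^2-\omega_*^2)^2}{2\kappa\gamma}+o(\omega^2),\qquad \omega\to\infty, \tag{1}
$$

with constants $\kappa$ and $\omega_*$ given by a variational problem. The first term of (1) is the analogue of the Landau-level result. We go beyond that order and show that the exact instanton action gives $\ln N$ with only a logarithmic error. This holds uniformly from any fixed distance above the Debye frequency to infinite frequency, and it includes the weak-disorder limit.

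We first state the result and construct the instanton. We then bound the fluctuations around it, derive the tail, and finally turn to non-Gaussian moduli.

## II. Lattice formulation of disordered phonons

We set the mass density to one and consider real displacement fields $u$ on a torus of side $L$, with wave vectors in the Debye ball $\Omega=\{|k|\le k_D\}$. The squared frequencies are the eigenvalues of the operator $H$ defined by

$$
\langle u,Hu\rangle=\int d^dx\,\big\{\lambda\,u_{ii}^2+2[\mu+\delta\mu(x)]\,u_{ij}u_{ij}\big\}. \tag{2}
$$

Here $u_{ij}$ is the strain, $\lambda\ge0$ and $\mu>0$. The field $\delta\mu$ is centered Gaussian noise with covariance $\gamma\delta(x-y)$.

Choose the unit of length so that $k_D<\pi/2$, and take $L$ to be an integer. A product of up to four fields contains only wave numbers below $2\pi$, so its integral equals its sum over the integer lattice. This applies to the norm of $u$, and to the mean and covariance of the forms (2). Hence $H$ has exactly the same distribution as

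$$
H=H_0+B^*VB. \tag{3}
$$

In this formula $H_0(k)=\mu k^2+(\lambda+\mu)kk^T$ and $(Bu)_{ij}=\sqrt2\,u_{ij}$. The operator $V$ multiplies by independent centered Gaussian variables $V_x$ of variance $\gamma$, one for each lattice site. The adjoint $B^*$ includes the projection onto $\Omega$.

The proofs use only the following properties. The set $\Omega$ is the Debye ball or the whole Brillouin zone. The operators $H_0\ge0$ and $B$ are real, nonzero and translation invariant, with smooth matrix symbols, and $Bu(x)\in\mathbb R^m$. Finite-difference versions of (2) are therefore also covered. We put

$$
\omega_D^2=\max_\Omega\|H_0(k)\|,\qquad \beta=\max_\Omega\|B(k)\|^2 .
$$

Let $N_L(\omega)$ be the mean number of eigenvalues above $\omega^2$, divided by $L^d$. Let $N$ be any pointwise limit of $N_L$ along a sequence $L\to\infty$. The DOS is $g=-dN/d\omega$.

For square-summable fields on $\mathbb Z^d$ with wave vectors in $\Omega$, and for $\omega>\omega_D$, define

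$$
Q(u)=\sum_x|Bu(x)|^4,\qquad
S(\omega)=\inf_u\frac{\langle u,(\omega^2-H_0)u\rangle^2}{2Q(u)},\qquad
\kappa=\sup_u\frac{Q(u)}{\|u\|^4}. \tag{4}
$$

Clearly $0<\kappa\le\beta^2$. We abbreviate $E=\omega^2$ and $T=\omega^4/\gamma$. We fix any $\theta>0$ and assume $\omega\ge(1+\theta)\omega_D$. The letters $c,C$ denote positive constants that depend only on the clean solid and on $\theta$.

**Theorem.** *For all $T$ above such a constant,*

$$
c\,T^{-3/2}e^{-S(\omega)/\gamma}\le N(\omega)\le T^Ce^{-S(\omega)/\gamma}. \tag{5}
$$

*In this range $N$ is locally Lipschitz continuous, and almost everywhere*

$$
\omega g(\omega)\le T^Ce^{-S(\omega)/\gamma}. \tag{6}
$$

*The mean $\bar g$ of $g$ over $[\omega,\omega+\Delta]$, where $\Delta=C_0\,\omega\ln T/T$ and $C_0$ is a sufficiently large constant, satisfies*

$$
\ln[\omega\bar g(\omega)]=-S(\omega)/\gamma+O(\ln T). \tag{7}
$$

At fixed $\gamma$, the resolution $\Delta$ vanishes like $\omega^{-3}\ln\omega$.

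## III. Instanton solutions

It is convenient to write

$$
A=1-H_0/E,\qquad q=\sup_u\frac{Q(u)}{\langle u,Au\rangle^2},\qquad S=\frac{E^2}{2q}. \tag{8}
$$

We have $c\le1-\omega_D^2/E\le A\le1$, and $A$ increases with $\omega$. Therefore

$$
\frac{(\omega^2-\omega_D^2)^2}{2\kappa}\le S(\omega)\le\frac{\omega^4}{2\kappa},\qquad
\frac{S(\omega)}{\omega^4}\ \text{is nondecreasing}. \tag{9}
$$

Thus the action grows at least as fast as $\omega^4$ on every frequency interval above $\omega_D$.

The supremum in (8) is attained, by the usual compactness argument [10]. Take a maximizing sequence with $\langle u_n,Au_n\rangle=1$. Since $Q(u_n)\le C\max_x|Bu_n(x)|^2$, we can translate the fields so that $|Bu_n(0)|\ge c$. A subsequence converges weakly to some $u\ne0$, and $Bu_n\to Bu$ pointwise. The Brezis–Lieb lemma then gives

$$
Q(u_n)=Q(u)+Q(u_n-u)+o(1).
$$

With $s=\langle u,Au\rangle\in(0,1]$, this implies $q\le q[s^2+(1-s)^2]$. Hence $s=1$ and the convergence is strong. The same argument applies to $A=1$.

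The maximizer obeys $qAu=B^*(|Bu|^2Bu)$. Since $\sum_x|Bu|^3\le C$, its Fourier transform $\hat u$ is continuous on $\Omega$ and bounded by $C$. The rescaled field $v=(E/q)^{1/2}u$ solves the instanton equation

$$
\omega^2v=H_0v+B^*\big(|Bv|^2Bv\big),\qquad S=\tfrac12\sum_x|Bv(x)|^4. \tag{10}
$$

The optimal fluctuation is therefore $V_x=|Bv(x)|^2$, a local *stiffening*. The branch used in Ref. [8] lowers the modulus. It cannot produce the tail, because $V\le0$ implies $H\le\omega_D^2$.

To expand $S$ at high frequency, write

$$
\sqrt{2S}=\min_{\|u\|=1}\frac{E-\langle u,H_0u\rangle}{\sqrt{Q(u)}}.
$$

Let $\omega_*^2\le\omega_D^2$ be the supremum of $\langle u,H_0u\rangle$ over normalized fields with $Q(u)=\kappa$. Using these as trial fields gives $\sqrt{2\kappa S}\le E-\omega_*^2$.

Conversely, as $E\to\infty$ the normalized minimizers form a maximizing sequence for $\kappa$. After translation, subsequences converge strongly to maximizers. Hence $\sqrt{2\kappa S}\ge E-\omega_*^2-o(1)$, and

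$$
S(\omega)=\frac{(\omega^2-\omega_*^2)^2}{2\kappa}+o(\omega^2). \tag{11}
$$

Together with (5), this yields (1). The argument also shows why the dimension drops out of the power law. The instanton does not shrink like $1/\omega$, as assumed in Ref. [8]. It keeps a finite size set by the cutoff.

For the model (2), the sums in (4) equal integrals, so $\kappa$ is a pure number times $k_D^{d+4}$. In three dimensions we can bound it explicitly. Maximizing over symmetric tensors $\tau$ of unit norm gives

$$
\chi\equiv\sup_u\frac{|Bu(0)|^2}{\|u\|^2}
=\max_\tau\int_\Omega\frac{d^3k}{(2\pi)^3}\,2|\tau k|^2=\frac{k_D^5}{15\pi^2}. \tag{12}
$$

Since $\beta=2k_D^2$, we have $\kappa\le2k_D^2\chi$. The function $|Bu|^2$ contains only wave numbers up to $2k_D$, so the Schwarz inequality gives $|Bu(0)|^4\le(4k_D^3/3\pi^2)Q(u)$. Therefore

$$
\frac{k_D^7}{300\pi^2}\le\kappa\le\frac{2k_D^7}{15\pi^2}. \tag{13}
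$$

## IV. Fluctuations around the instanton

An expansion around the saddle point would require knowledge of all instantons and their zero modes. We avoid this by proving a general bound for Gaussian matrices.

Let $K_a$ be real symmetric $n\times n$ matrices and put $K(h)=\sum_ah_aK_a$. Let $K=K(\xi)$, where the $\xi_a$ are independent standard Gaussians. Denote by $w(u,u')$ the vector with components $\langle u,K_au'\rangle$, and put $w(u)=w(u,u)$. Then $\langle u,Ku\rangle$ has variance $|w(u)|^2$.

**Lemma.** *Suppose that for some $\sigma\ge1$ and all $u,h$,*

$$
|w(u)|\le|u|^2,\qquad \Big\|\sum_aK_a^2\Big\|\le\sigma^2,\qquad \|K(h)\|_{\rm HS}\le\sigma|h|, \tag{14}
$$

*where HS denotes the Hilbert–Schmidt norm. Then for $t\ge2$, with $C$ depending only on $\sigma$,*

$$
\mathbb P(\lambda_{\max}(K)>t)\le(nt)^Ce^{-t^2/2}. \tag{15}
$$

We use three standard facts.

* The mean norm satisfies $\mathbb E\|K\|\le M\equiv\sigma\sqrt{2\ln 2n}$ [11].
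* By Sudakov's inequality [12], a set with $\mathbb E\sup_w\langle\xi,w\rangle\le M$ can be covered by $e^{CM^2/\delta^2}$ balls of radius $\delta$ centered in the set.
* A centered Gaussian process $X$ with variances at most $s^2$ and $\mathbb E\sup X\le M'$ satisfies [12]

$$
\mathbb P(\sup X>t)\le\exp[-(t-M')_+^2/2s^2]. \tag{16}
$$

Applied directly, (16) loses a factor of about $e^{tM}$, which would hide the $\omega^2$ term in (1). We therefore localize near the maxima of the variance, in the spirit of Ref. [13].

The first condition in (14) implies $\|K(h)\|\le|h|$ and $|w(u,u')|\le|u||u'|$. Put $\delta=10^{-4}$ and $r=2\sqrt\delta$. Since $e^{CM^2}$ is a power of $2n$, such factors are harmless. In particular, (15) is trivial for $t\le M/\delta$, so we assume $t>M/\delta$.

*Covering the near-maximizers.* By (16), the unit vectors with $|w(u)|\le1-\delta$ contribute at most $e^{-t^2/2}$ to the probability. By Sudakov's inequality, the other unit vectors split into at most $e^{CM^2}$ classes. In each class $|w(u)-h|\le\delta$ for a fixed $h$ with $|h|\le1$.

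Fix one class, and let $P$ project onto the eigenvectors of $K(h)$ with eigenvalue above $\delta$. Its rank is at most $\sigma^2/\delta^2$. For $u$ in the class,

$$
1-3\delta\le\langle w(u),h\rangle=\langle u,K(h)u\rangle\le1-(1-\delta)|(1-P)u|^2,
$$

and so $|(1-P)u|\le r$.

The positive matrix $\Gamma=\sum_aK_aPK_a$ has trace at most $\sigma^4/\delta^2$. Let $F$ be spanned by the range of $P$ and the eigenvectors of $\Gamma$ with eigenvalue above $\delta^2$. Then $\dim F\le C$. For every unit vector $z\perp F$ and every $u$,

$$
\langle h,w(z)\rangle\le\delta,\qquad |w(Pu,z)|\le|u|\,\langle z,\Gamma z\rangle^{1/2}\le\delta|u|. \tag{17}
$$

Divide the class into at most $(Ct^2)^{\dim F}$ cells, in each of which the $F$ components differ by at most $t^{-2}$. It suffices to bound the contribution of one cell by $e^{CM^2-t^2/2}$.

*Convexity in the remaining directions.* Choose a point $u_0$ of the cell, and let $b$ be its $F$ component. Consider $u=b+y$ with $y\perp F$ and $|y|\le r$. Since $|u-u_0|\le2r$, we have

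$$
|w(u)-h|\le6r,\qquad |w(u)|\ge1-6r,\qquad |(1-P)u|\le3r.
$$

For a unit vector $z\perp F$, (17) now gives $|w(u,z)|\le4r$ and $\langle w(u),w(z)\rangle\le\delta+6r$. Consequently

$$
\frac{d^2}{ds^2}|w(u+sz)|\Big|_{s=0}
\le\frac{4|w(u,z)|^2+2\langle w(u),w(z)\rangle}{|w(u)|}
\le\frac{64r^2+2\delta+12r}{1-6r}<1.
$$

The nonnegative function $\phi(y)=|b+y|^2-|w(b+y)|$ thus has Hessian at least $1$ on the ball $|y|\le r$. If $y_*$ minimizes it on this ball, then $\phi(y)\ge|y-y_*|^2/2$.

*Summing over shells.* Any vector $u$ of the cell is a unit vector of the form $b'+y$, with $|b'-b|\le t^{-2}$ and $|y|\le r$. Hence

$$
1-|w(u)|\ge\tfrac12|y-y_*|^2-Ct^{-2}.
$$

The process $Z(u)=\langle u,Ku\rangle/|w(u)|$ has unit variance. Since $1/s\ge2-s$ for $s>0$, the event $\langle u,Ku\rangle>t$ implies

$$
Z(u)>t+\tfrac12t|y-y_*|^2-C/t. \tag{18}
$$

With $u_*=b+y_*$, we have $|Z(u)-Z(u_*)|\le C|u-u_*|\,\|K\|$ and $\mathbb EZ(u_*)=0$. On the shell $jM/t\le|y-y_*|<(j+1)M/t$, it follows that $\mathbb E\sup Z\le C(j+2)M^2/t$.

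Now use (16), (18) and the inequality $(t+a)_+^2\ge t^2+2ta$. The shell contributes at most

$$
\exp\big\{-t^2/2-M^2[\,j^2/2-C(j+2)\,]\big\}.
$$

Since $M\ge1$, the sum over $j\ge0$ is at most $e^{CM^2-t^2/2}$. This proves the Lemma.

## V. Density of states in the tail

### A. Reduction to finite cubes

The sharp cutoff makes (3) long ranged. We compare it with an operator on the strain fields that can be cut into cubes, using a variant of the IMS localization formula [14].

For small $\eta>0$, let $\Omega_\eta$ be the $\eta$ neighborhood of $\Omega$ in the Brillouin zone. There the symbol $G=BA^{-1}B^*$ is bounded and Lipschitz continuous, uniformly in $\omega$. Define a convolution operator on $\mathbb Z^d$ by

$$
D(k)=\big[1_{\Omega_\eta}(k)\,G(k)+\eta\big]^{-1},\qquad c\le D\le\eta^{-1}.
$$

On $\Omega$ we have $B^*DB\le A$. This follows from $X^*(XX^*+\eta)^{-1}X\le1$ with $X=BA^{-1/2}$.

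Let $\ell=\lceil\eta^{-5}\rceil$ and $L>2\ell$. Let $\Lambda_z$ run over all $L^d$ translates of a cube of side $\ell$. For $f=Bu$, let $f_z$ be its restriction to $\Lambda_z$, regarded as a function on $\mathbb Z^d$. We claim that

$$
\ell^{-d}\sum_z\langle f_z,Df_z\rangle\le(1+C\eta)\langle u,Au\rangle. \tag{19}
$$

The sum over cubes multiplies the kernel of $D$ by $\prod_i(1-|x_i-y_i|/\ell)_+$. It therefore replaces $D(k)$ by its Fejér mean. For $k\in\Omega$ and $|k'-k|\le\eta^3$, the resolvent identity gives $\|D(k')-D(k)\|\le C\eta$. Outside this range the Fejér kernel has weight at most $C/(\ell\eta^3)\le C\eta^2$. On $\Omega$ the Fejér mean is thus at most $D+C\eta\le(1+C\eta)D$, which proves (19).

The comparison changes the variational constants only slightly. For $2<p\le\infty$, let $a_p=\sup_u\|Bu\|_p/\langle u,Au\rangle^{1/2}$, so that $a_4^4=q$. Then every square-summable $f$ satisfies

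$$
\|f\|_p\le\big(a_p+C\eta^{1/2-1/p}\big)\langle f,Df\rangle^{1/2}. \tag{20}
$$

Indeed, by polar decomposition $a_p$ is the norm of $(1_\Omega G)^{1/2}$ as a map from $\ell^2$ to $\ell^p$. The symbol of $D^{-1/2}$ differs from this symbol by at most $\sqrt\eta$, except on a shell of volume at most $C\eta$, where the difference is bounded. By the Hausdorff–Young and Hölder inequalities, the $\ell^2\to\ell^p$ norm of a convolution is at most a constant times the norm of its symbol in $L^{2p/(p-2)}$. This gives (20).

Put $E'=(1-\eta)E/(1+C\eta)$, with the constant of (19). Then

$$
\langle u,(H-E)u\rangle+\eta E\langle u,Au\rangle
\le\ell^{-d}\sum_z\langle f_z,(V-E'D)f_z\rangle. \tag{21}
$$

Call a cube *bad* if $\langle f,(V-E'D)f\rangle>0$ for some $f$ supported in it. Let $p_{\rm bad}$ be the probability of this event.

If $Bu$ vanishes on all bad cubes, (21) gives $\langle u,Hu\rangle\le E\|u\|^2$. This requirement imposes at most $m\ell^d$ linear conditions per bad cube. By the min-max principle,

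$$
N(\omega)\le m\ell^d\,p_{\rm bad}. \tag{22}
$$

So far we have used only that the $V_x$ are independent and identically distributed.

### B. Upper bounds

Choose $\eta=T^{-4}$. Let $D_\Lambda$ be the restriction of $D$ to a cube, and put $q'=(q^{1/4}+C\eta^{1/4})^4$, with the constant of (20). We apply the Lemma to the matrices

$$
K_x=D_\Lambda^{-1/2}\,1_x\,D_\Lambda^{-1/2}/\sqrt{q'},\qquad \xi_x=V_x/\sqrt\gamma,
$$

where $1_x$ projects onto the site $x$.

The first condition in (14) is (20) with $p=4$. The second follows from $0\le K_x\le\sum_yK_y\le C$. The third follows from $D_\Lambda\ge c$. In particular, $\sigma$ does not depend on $\ell$.

The cube is bad exactly when $\lambda_{\max}(K)>t=E'/\sqrt{\gamma q'}$. Here $t^2\ge(2S/\gamma)(1-C/T)\ge2S/\gamma-C$, while $t$ and $n=m\ell^d$ are bounded by powers of $T$. Therefore

$$
p_{\rm bad}\le T^Ce^{-S/\gamma}. \tag{23}
$$

With (22), this is the upper bound in (5).

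To obtain (6), we combine (21) with spectral averaging [15]. Put $W_x=B^*1_xB$. As $V_x$ increases, each eigenvalue of $H$ increases at a rate equal to the expectation value of $W_x$ in its eigenvector. Since $W_x$ has rank at most $m$, at most $m$ eigenvalues cross any given level. Hence, for every interval $I$,

$$
\int dV_x\,{\rm tr}\,[W_x1_I(H)]\le m|I|.
$$

For $I\subset[E,\infty)$, summing (21) over the eigenvectors with eigenvalue in $I$ gives

$$
c\,\eta E\;{\rm tr}\,1_I(H)\le\ell^{-d}\sum_{z\ \rm bad}\ \sum_{x\in\Lambda_z}V_x^+\,{\rm tr}\,[W_x1_I(H)].
$$

With the other variables fixed, a cube is bad exactly when $V_x$ exceeds a threshold, which may be $\pm\infty$. The standard Gaussian density $\rho$ satisfies $y\rho(y)\le\int_y^\infty s^2\rho(s)\,ds$. Each term of the double sum therefore has mean at most $m|I|\,\mathbb E[\xi_x^21_{\rm bad}]$.

Splitting this expectation at $\xi_x^2=2T/\kappa$ bounds it by $CTp_{\rm bad}+Ce^{-T/2\kappa}$. Using (9) and (23), we arrive at

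$$
L^{-d}\,\mathbb E\,{\rm tr}\,1_I(H)\le T^Ce^{-S/\gamma}\,|I|/E.
$$

This proves the Lipschitz continuity and (6).

### C. Lower bounds

We use the translates of a trial field as coherent states, as in the Berezin–Lieb inequality [16]. Let $\hat u$ be continuous on $\Omega$, and let $u_L$ be the field on the torus with Fourier coefficients $\hat u(k)$. By convergence of Riemann sums, the norm, the clean energy, $Q$ and the local strains of $u_L$ converge to those of $u$.

The operator $\sum_z|u_L(\cdot-z)\rangle\langle u_L(\cdot-z)|$ has symbol $\hat u\hat u^*$. Since $(H-E)_+$ is nonnegative and dominates $H-E$,

$$
\max|\hat u|^2\;L^{-d}\,\mathbb E\,{\rm tr}(H-E)_+\ge\mathbb E\,\langle u_L,(H-E)u_L\rangle_+ .
$$

For any $R>0$ we have $(s-E)_+\le RE\,1_{s>E}+(s-E-RE)_+$. Moreover $H-E\le B^*V^+B$, and the ordered eigenvalues of $B^*V^+B$ are bounded by those of $\beta V^+$. Combining these facts gives

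$$
RE\,N(\omega)\ge\frac{\liminf_L\mathbb E\,\langle u_L,(H-E)u_L\rangle_+}{\max|\hat u|^2}-m\,\mathbb E\,(\beta V_0-RE)_+ . \tag{24}
$$

Now take for $u$ the maximizer of (8) with $\langle u,Au\rangle=1$, for which $|\hat u|\le C$. As $L\to\infty$, the Gaussian variable $\langle u_L,(H-E)u_L\rangle$ has mean $-E$ and variance $\gamma q$. The first term of (24) is therefore at least $c\sqrt\gamma\,T^{-1}e^{-S/\gamma}$.

For $R^2=2\beta^2/\kappa$, the second term is at most $C\sqrt\gamma\,e^{-T/\kappa}$, which is negligible by (9). Since $\sqrt\gamma/E=T^{-1/2}$, the lower bound in (5) follows.

Finally, (9) gives

$$
\frac{S(\omega+\Delta)-S(\omega)}{\gamma}\ge\frac{4S(\omega)}{\gamma}\,\frac{\Delta}{\omega}\ge c\,C_0\ln T.
$$

For large $C_0$, (5) then implies $N(\omega+\Delta)\le N(\omega)/2$. Thus $\Delta\,\bar g$ lies between $N(\omega)/2$ and $N(\omega)$. This proves (7) and completes the proof of the Theorem.

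## VI. Non-Gaussian moduli

Gaussian moduli occasionally become negative. We therefore also consider (3) with independent, identically distributed $V_x$ that are bounded below and have a Weibull tail,

$$
\ln\mathbb P(V_x>s)\sim-(s/s_0)^\alpha,\qquad s\to\infty,\quad\alpha>0.
$$

For the model of Sec. II, the condition $V_x\ge-\mu$ guarantees $H\ge0$.

Put $p=2\alpha/(\alpha-1)$ for $\alpha>1$ and $p=\infty$ for $\alpha\le1$. We show that, as $\omega\to\infty$,

$$
\ln N(\omega)\sim-\Big(\frac{\omega^2}{s_0\chi_\alpha}\Big)^{\alpha},\qquad
\chi_\alpha=\sup_u\frac{\|Bu\|_p^2}{\|u\|^2}. \tag{25}
$$

For $\alpha\le1$ a single site dominates. A similar change of mechanism is known for random matrices with Weibull entries [17].

For the upper bound we keep $\eta$, and hence $\ell$, fixed. We have $\sum_xV_x|f(x)|^2\le\|V^+\|_\alpha\|f\|_p^2$. This is Hölder's inequality for $\alpha>1$, and it follows from $\|V^+\|_1\le\|V^+\|_\alpha$ for $\alpha\le1$. By (20), a bad cube therefore satisfies

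$$
\sum_{x\in\Lambda}\Big(\frac{V_x^+}{s_0}\Big)^\alpha>\Big[\frac{E'}{s_0\,(a_p+C\eta^{1/2-1/p})^2}\Big]^\alpha .
$$

The $\ell^d$ terms on the left are independent and have finite exponential moments of every order below $1$. Also, $a_p^2\to\chi_\alpha$ as $\omega\to\infty$. The exponential Chebyshev inequality and (22) give the upper bound in (25) when we let first $\omega\to\infty$ and then $\eta\to0$.

For the lower bound, choose a normalized $u$ with continuous $\hat u$, and finitely many weights $s_x>0$ with $\sum s_x^\alpha=1$. By density and $\ell^p$ duality, the number $\chi'=\sum s_x|Bu(x)|^2$ can be made arbitrarily close to $\chi_\alpha$.

Consider the event that $V_x\ge(1+\epsilon)s_xE/\chi'$ at all these sites. The logarithm of its probability is asymptotic to $-[(1+\epsilon)E/(s_0\chi')]^\alpha$. The other $V_x$ are bounded below, so on this event $\langle u_L,(H-E)u_L\rangle\ge1$ for large $E$ and $L$. For large $R$ the last term of (24) is negligible. Letting $\epsilon\to0$ and $\chi'\to\chi_\alpha$ proves (25).

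Within this family, a simple exponential in $\omega$ occurs if and only if $\alpha=1/2$. In three dimensions, with the moduli sampled on a grid of spacing $a$, (12) then gives

$$
\ln N(\omega)\sim-\omega/\omega_0,\qquad \omega_0^2=\frac{s_0\,a^3k_D^5}{15\pi^2}. \tag{26}
$$

## VII. Summary and Conclusion

We have proved that the vibrational tail of a solid with a Gaussian shear modulus is $e^{-S(\omega)/\gamma}$ up to powers of $\omega^4/\gamma$, where $S$ is the action of a locally stiffened region. The action is quartic in the frequency in every dimension, so the law $\exp(-a\omega^{4-d})$ does not hold for this model. An asymptotically exponential tail arises instead from moduli with a stretched-exponential distribution. Its slope then measures the scale $s_0$ of the rare stiff regions, rather than the variance $\gamma$ that enters the theory of the boson peak.

We have not determined the exact power in the prefactor. The lower bound on $g$ holds after averaging over a window of vanishing width, and $\kappa$ is characterized by (4) and bounded by (13) but not evaluated. Our results concern frequencies above $\omega_D$, and they do not exclude an approximately exponential range below it.
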